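# Weil numbers and the Grothendieck ring of varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grothendieck asked how far the Euler characteristic, from the Grothendieck ring of varieties to that of motives, is from being bijective. We settle the surjectivity half of this question, with rational coefficients, for Frobenius eigenvalues over the algebraic closure $\mathbb F$ of a finite field. The map
$$K_0(\mathrm{Var}_{\mathbb F})[\mathbb L^{-1}]\otimes\mathbb Q\longrightarrow \mathbb Q[W]^{\mathrm{Gal}(\overline{\mathbb Q}/\mathbb Q)},$$
where $W$ is the group of germs of Weil numbers, is surjective. The theorem is unconditional, and under the Tate conjecture its target is the rational Grothendieck ring of motives over $\mathbb F$. After inverting the classes $\mathbb L^n-1$, we obtain the same result over each finite field, and an analogue for abelian varieties in characteristic zero.

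## 1. Introduction

Let $k$ be a field, $K_0(\mathrm{Var}_k)$ its Grothendieck ring of varieties, $\mathbb L$ the class of the affine line, and $\mathcal M_k=K_0(\mathrm{Var}_k)[\mathbb L^{-1}]$. In his letter to Serre of 16 August 1964 [Gr], Grothendieck considered the Euler characteristic with values in the Grothendieck ring of motives, and asked how far it is from being bijective. In characteristic zero the map was constructed in [GS] and [GN], and it is not injective on $K_0(\mathrm{Var}_k)$ (see [Po]). The difficulty with surjectivity is that a motive can be any direct summand of the cohomology of a variety, while the Euler characteristic records the whole alternating sum.

Over $\mathbb F=\overline{\mathbb F}_p$ the question can be stated without any conjecture. Let $W$ be the group of Weil numbers up to extension of the finite base field (§2), and put
$$\Lambda=\mathbb Q[W]^{\mathrm{Gal}(\overline{\mathbb Q}/\mathbb Q)}.$$
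The signed sum of the Frobenius eigenvalues defines a ring homomorphism $\chi:\mathcal M_{\mathbb F}\to\Lambda$. Milne [Mi] shows that, under the Tate conjecture, simple motives over $\mathbb F$ correspond to Galois orbits in $W$. In that case $\Lambda$ is the Grothendieck ring of motives tensored with $\mathbb Q$, and $\chi$ is Grothendieck's map.

By Honda–Tate theory, every Weil number occurs, up to a Tate twist, in the cohomology of an abelian variety ([Ho], [Ta], [Mi]). It occurs there together with many others, and the problem is to cancel those. For certain Weil numbers of weight two and degree at most $20$, this can be done with the K3 surfaces of Taelman [Tae] and Ito [It]. We know of no earlier result for arbitrary Weil numbers.

**Theorem 1.1.** *The map $\chi:\mathcal M_{\mathbb F}\otimes\mathbb Q\to\Lambda$ is surjective. More precisely, $\Lambda$ is spanned over $\mathbb Q[\chi(\mathbb L)^{\pm1}]$ by the classes $\chi(B/G)$, where $B$ is an abelian variety and $G$ is a finite abelian group acting on $B$.*

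In terms of point counts this reads as follows.

**Corollary 1.2.** *Let $\pi_1,\dots,\pi_d$ be the roots of a polynomial in $\mathbb Q[T]$, and suppose that they are Weil $q$-numbers. There exist integers $a,N\ge1$ and $j\ge0$, and varieties $X,Y$ over $\mathbb F_{q^a}$, such that*
$$\#X(\mathbb F_{q^{an}})-\#Y(\mathbb F_{q^{an}})=N\,q^{anj}\,(\pi_1^{an}+\dots+\pi_d^{an})\qquad\text{for all }n\ge1.$$

This applies, for example, to the eigenvalues on a single cohomology group of any smooth projective variety.

The method gives a weaker result over other fields. Let $\Sigma$ be the multiplicative set generated by the $\mathbb L^n-1$, $n\ge1$, and let $\Lambda_q$ be the analogue of $\Lambda$ over $\mathbb F_q$.

**Theorem 1.3.** *(i) The map $\chi:\Sigma^{-1}\mathcal M_{\mathbb F_q}\otimes\mathbb Q\to\Sigma^{-1}\Lambda_q$ is surjective.*

*(ii) Let $A$ be an abelian variety over a field $k$ of characteristic zero. The class of each Chow–Künneth component $\mathfrak h^i(A)$ lies in the image of*
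$$\chi:\Sigma^{-1}\mathcal M_k\otimes\mathbb Q\to\Sigma^{-1}K_0(\mathrm{CHM}(k))\otimes\mathbb Q.$$

**Remark 1.4.** We do not decide surjectivity with integer coefficients, over a fixed finite field without inverting $\Sigma$, or for general motives in characteristic zero.

**1.5. Strategy of proof.** Let $B$ be an abelian variety with Frobenius eigenvalues $\alpha_j$. Cyclic quotients of powers of $B$ show that the products $\prod_j\Phi_m(\alpha_j^n)$ lie in the image of $\chi$, where $\Phi_m$ is a cyclotomic polynomial. We regard these products as functions on the space of all polynomials satisfying a functional equation. They define a finite morphism, and we show that it is a closed immersion near most points.

That such products separate points is a variant of Fried's theorem on cyclic resultants of reciprocal polynomials [Fr]; see also Hillar [Hi], and Kedlaya [Ke] for Weil polynomials. We need to allow roots of unity and to separate tangent vectors as well. For this we use Kubert's distribution relations and the non-vanishing of Dirichlet $L$-values, much as in Milnor [Mil].

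The morphism is not a closed immersion everywhere (§8). Over $\mathbb F$, however, Weil numbers of weight zero have unique roots of every order. Each root gives a new abelian variety, and so a new way of using the morphism. We show that at each maximal ideal one of these choices avoids the bad locus.

**1.6. Organisation of the text.** Section 2 recalls the facts on Weil numbers. Section 3 introduces the universal algebras and relates them to quotients of abelian varieties. Sections 4 and 5 treat points and tangent vectors. Section 6 proves Theorem 1.1, and Section 7 proves Theorem 1.3. Section 8 gives a point at which the morphism ramifies.

**1.7. Notation.** Varieties need not be connected or proper. $\mathrm{CHM}(k)$ is the category of Chow motives with rational coefficients. The letter $m$ always denotes a prime number, so that $\Phi_m(x)=1+x+\dots+x^{m-1}$. We write $\mu_n$ for the group of complex $n$-th roots of unity, and $[\gamma]$ for the basis element of a group algebra attached to $\gamma$.

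## 2. Weil numbers

A *Weil $q$-number of weight $w\in\mathbb Z$* is an element $\pi\in\overline{\mathbb Q}$ such that all its complex conjugates have absolute value $q^{w/2}$, and $q^j\pi$ is an algebraic integer for some $j$. These numbers form a group $W(q)$. Put $\Lambda_q=\mathbb Q[W(q)]^{\mathrm{Gal}(\overline{\mathbb Q}/\mathbb Q)}$.

For a variety $X$ over $\mathbb F_q$, the trace formula and Deligne's theorem [De] give a unique element $\chi(X)=\sum n_\pi[\pi]\in\Lambda_q$ such that $\#X(\mathbb F_{q^n})=\sum n_\pi\pi^n$ for all $n\geq 1$. It is the signed sum of the Frobenius eigenvalues on $\ell$-adic cohomology with compact support.

Let $W$ be the direct limit of the groups $W(q)$ along the maps $W(q)\to W(q^a)$, $\pi\mapsto\pi^a$. In the limit we obtain $\chi:\mathcal M_{\mathbb F}\to\Lambda$. The following facts come directly from the definitions.

* The group $W$ is countable and torsion-free.
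* The subgroup $W_0$ of elements of weight zero is uniquely divisible, because every root of a Weil $q$-number of weight zero is again one.
* We have $W=s^{\mathbb Z}\times W_0$, where $s$ is the class of $p\in W(p^2)$. The element $s$ is Galois invariant, and $\chi(\mathbb L)=[s]^2$.
* Every $\varepsilon\in W_0$ is Galois conjugate to $\varepsilon^{-1}$.

In particular, the orbit of an element $\varepsilon\ne1$ of $W_0$ consists of $2g$ distinct elements $\varepsilon_1^{\pm1},\dots,\varepsilon_g^{\pm1}$, for some $g\geq 1$.

**Theorem 2.1** (Honda–Tate [Ho], [Ta]). *Let $\beta$ be a Weil $q$-number of weight one that is an algebraic integer. There is an abelian variety over $\mathbb F_q$ whose characteristic polynomial of Frobenius is a positive power of the minimal polynomial of $\beta$.*

**Corollary 2.2.** *Let $\{\varepsilon_1^{\pm1},\dots,\varepsilon_g^{\pm1}\}$ be a non-trivial orbit in $W_0$. For every sufficiently large $N$ there are an integer $e(N)\ge1$ and an abelian variety $B_N$ over $\mathbb F$ whose Frobenius eigenvalues in $W$ are the $s\varepsilon_i^{\pm1/N}$, each with multiplicity $e(N)$.*

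*Proof.* Represent $\varepsilon_1$ by $\varepsilon\in W(q)$, with $q$ a square. Choose an $N$-th root of $\varepsilon$ and put $\beta=\sqrt q\,\varepsilon^{1/N}$. For large $N$ the number $\beta^N=q^{N/2}\varepsilon$ is integral, so Theorem 2.1 applies to $\beta$. The resulting multiset in $W$ is Galois invariant and is supported on the orbit of $s\varepsilon_1^{1/N}$. ∎

## 3. The algebras $C_e$

Fix $g\ge1$. In the ring $\mathbb Q[L^{\pm1},x_1^{\pm1},\dots,x_g^{\pm1}]$ put $\alpha_i=x_i$ and $\alpha_{g+i}=L/x_i$ for $1\le i\le g$. Write
$$P(z)=\prod_{j=1}^{2g}(1-\alpha_jz)=\sum_{i=0}^{2g}(-1)^ic_iz^i.$$
This polynomial satisfies
$$P(z)=L^gz^{2g}P\bigl(1/(Lz)\bigr),\tag{3.1}$$
that is, $c_{2g-i}=L^{g-i}c_i$. Let $S=\mathbb Q[L^{\pm1}][c_1,\dots,c_g]$. It is a polynomial ring over $\mathbb Q[L^{\pm1}]$, and it contains every symmetric polynomial in the $\alpha_j$. A complex point $u$ of $\operatorname{Spec}S$ amounts to a number $L\in\mathbb C^\times$ together with a multiset of $2g$ numbers $\alpha_j$ that can be grouped in pairs with product $L$.

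**Definition 3.1.** For $m$ prime and $n\ge1$, put
$$F_{m,n}=\prod_{j=1}^{2g}\Phi_m(\alpha_j^n)=\prod_{\zeta\in\mu_{mn}\smallsetminus\mu_n}P(\zeta)\ \in S.$$
For $e\ge1$, let $C_e\subset S$ be the $\mathbb Q[L^{\pm1}]$-algebra generated by all the $F_{m,n}^e$.

The exponent $e$ accounts for the multiplicity in Corollary 2.2.

**Lemma 3.2.** *Let $B$ be an abelian variety over $\mathbb F_q$ with Frobenius eigenvalues $\beta_j$. Then $\prod_j\Phi_m([\beta_j]^n)$ is a rational linear combination of classes $\chi(B^r/G)$, with $G$ finite cyclic.*

*Proof.* Let $U=\mathbb Z[z]/(\Phi_m(z^n))$. The cyclic group of order $mn$ acts on $U$ through multiplication by $z$, hence on $B_U=B\otimes U\cong B^{n(m-1)}$. For $d\mid mn$, let $G_d$ be its subgroup of order $d$. The cohomology of $B_U/G_d$ is the space of $G_d$-invariants in $\bigwedge^*(H^1(B)\otimes U^\vee)$. Therefore
$$d\cdot\chi(B_U/G_d)=\sum_{\gamma\in G_d}\ \prod_j\det\bigl(1-[\beta_j]\gamma\mid U\bigr).\tag{3.2}$$
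By Möbius inversion, the corresponding sum over the generators $\gamma$ of $G_{mn}$ is an integer combination of the left-hand sides. Every such generator satisfies $\det(1-X\gamma\mid U)=\Phi_m(X^n)$. ∎

**Lemma 3.3.** *The $\alpha_j$ are integral over $C_e$. In particular, $S$ is a finite $C_e$-module.*

*Proof.* Let $V$ be a valuation ring of $\mathbb Q(L,x_1,\dots,x_g)$ containing $C_e$. It suffices to show that $V$ contains all the $\alpha_j$. Choose $m$ such that no $\alpha_j\in V$ reduces to a primitive $m$-th root of unity. The residue field has characteristic zero, so $\Phi_m(\alpha_j)$ is a unit when $\alpha_j\in V$. When $\alpha_j\notin V$, it has negative valuation. Since $F_{m,1}^e\in V$, the second case does not occur. ∎

Let $u$ be a complex point of $\operatorname{Spec}S$. We call $u$ *$e$-regular* if $S\otimes_{C_e,u}\mathbb C=\mathbb C$. By Lemma 3.3, this is equivalent to the following two conditions:

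* no other complex point agrees with $u$ on $C_e$;
* no non-zero tangent vector at $u$ annihilates $C_e$.

**Lemma 3.4.** *If $u$ is $e$-regular, there is $r\in C_e$ such that $r(u)\ne0$ and $rS\subset C_e$.*

*Proof.* The finite $C_e$-module $S/C_e$ satisfies $(S/C_e)\otimes_{C_e,u}\mathbb C=0$. By Nakayama's lemma, its localization at the kernel of $u|_{C_e}$ is zero. ∎

**3.5. A ring of formal series.** The next two sections use the same device. Let $\Gamma\subset\mathbb C^\times$ be a finitely generated group, with torsion subgroup $\mu_M$. Choose a homomorphism $v:\Gamma\to\mathbb R$ with kernel $\mu_M$, and call $v(\gamma)$ the degree of $[\gamma]$. Let $\widehat{\mathbb C[\Gamma]}$ be the ring of formal sums $\sum a_\gamma[\gamma]$ having finitely many terms below any given degree. It contains $\mathbb C[\Gamma]$.

If $m\nmid M$, then every $\Phi_m([\gamma])$ is a unit of this ring. There are three cases.

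* If $v(\gamma)>0$, it equals $1+[\gamma]$ plus terms of higher degree.
* If $v(\gamma)<0$, it equals $[\gamma]^{m-1}\Phi_m([\gamma^{-1}])$.
* If $\gamma\in\mu_M$, it is already a unit of $\mathbb C[\mu_M]$, since $\Phi_m$ has no zero in $\mu_M$.

We shall also use that the sequences $(n^k\gamma^n)_{n\ge1}$, for $k\ge0$ and $\gamma\in\Gamma$, are linearly independent.

## 4. Separation of points

We first deal with roots of unity.

**Lemma 4.1.** *Let $b:\mu_M\to\mathbb R$ satisfy $b(\eta)=b(\eta^{-1})$. Suppose that*
$$\sum_{\eta\in\mu_M}b(\eta)\log|\Phi_m(\eta^n)|=0$$
*for all $n\ge1$ and all primes $m\nmid M$. Then $b=0$.*

*Proof.* Take first a prime $m\equiv1\pmod M$. Then $\Phi_m(\eta^n)$ equals $m$ if $\eta^n=1$, and equals $1$ otherwise. Hence
$$\sum_{\eta^n=1}b(\eta)=0\qquad\text{for all }n.\tag{4.1}$$
Equivalently, the function $f(j)=\sum_\eta b(\eta)\eta^j$ has mean zero on every subgroup of $\mathbb Z/M$.

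For any function $h$ with this property, the series $D_h(n)=\sum_{j\ge1}h(nj)/j$ converges. By (4.1) and the symmetry of $b$,
$$D_f(n)=-\sum_{\eta^n\ne1}b(\eta)\log|1-\eta^n|.$$
The hypothesis now says that $D_f(mn)=D_f(n)$ for all primes $m\nmid M$. So $D_f(an)=D_f(n)$ for every $a\in(\mathbb Z/M)^\times$.

Decompose $f=\sum_\theta f_\theta$ according to the characters $\theta$ of $(\mathbb Z/M)^\times$, so that $f_\theta(aj)=\theta(a)f_\theta(j)$. Each $f_\theta$ has mean zero on every subgroup, and $D_{f_\theta}=0$ for $\theta\ne1$.

Suppose that $f_\theta\ne0$ for some $\theta$. Every residue class is a unit times a divisor of $M$, so there is a largest divisor $d$ of $M$ with $f_\theta(d)\ne0$. Put $\psi(j)=f_\theta(dj)/f_\theta(d)$. By the maximality of $d$, we have $\psi(j)=0$ unless $j$ is prime to $M/d$. If $j$ is prime to $M/d$, then $\psi(j)=\theta(a)$ for any unit $a$ modulo $M$ that is congruent to $j$ modulo $M/d$. Thus $\psi$ is a Dirichlet character modulo $M/d$.

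Since $\psi$ has mean zero, it is not principal, and so $\theta\ne1$. Then
$$0=D_{f_\theta}(d)=f_\theta(d)\,L(1,\psi),$$
which contradicts Dirichlet's theorem. Hence $f=0$ and $b=0$. ∎

**Proposition 4.2.** *Let $u$ be a point at which $L$ either equals $1$ or is not a root of unity. Then, for every $e$, no other point agrees with $u$ on $C_e$.*

*Proof.* Let $u'$ agree with $u$ on $C_e$; in particular it has the same value of $L$. Let $(\alpha_j)$ and $(\alpha'_j)$ be the two multisets, and let $\Gamma$ be the group they generate. Let $\nu(\gamma)$ be the multiplicity of $\gamma$ in the first multiset minus its multiplicity in the second, and put $b(\gamma)=\nu(\gamma)+\nu(\gamma^{-1})$. We use the notation of 3.5, and fix a prime $m\nmid M$.

The equalities $F_{m,n}(u)^e=F_{m,n}(u')^e$ hold for all $n$. By linear independence of the sequences $(\gamma^n)_n$, they give
$$\prod_j\Phi_m([\alpha_j])^e=\prod_j\Phi_m([\alpha_j'])^e\quad\text{in }\mathbb C[\Gamma].$$
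In $\widehat{\mathbb C[\Gamma]}$ this can be rewritten as
$$[\delta]\cdot\prod_{\eta\in\mu_M}\Phi_m([\eta])^{e\nu(\eta)}\cdot\prod_{v(\gamma)>0}\Phi_m([\gamma])^{e\,b(\gamma)}=1$$
for some $\delta\in\Gamma$. The last product is $1$ plus terms of positive degree. Comparing the parts of lowest degree gives $\delta\in\mu_M$ and
$$[\delta]\prod_{\eta\in\mu_M}\Phi_m([\eta])^{e\nu(\eta)}=1,\qquad\prod_{v(\gamma)>0}\Phi_m([\gamma])^{e\,b(\gamma)}=1.\tag{4.2}$$

Suppose that $b(\gamma)\neq0$ for some $\gamma$ of positive degree, and let $v_0$ be the least such degree. The part of degree $v_0$ of the second product is $e\sum_{v(\gamma)=v_0}b(\gamma)[\gamma]\ne0$, a contradiction. So $b$ vanishes outside $\mu_M$.

In the first identity of (4.2), substitute $\eta^n$ for $[\eta]$ and take logarithms of absolute values. The resulting relation, valid for all $n$ and all $m\nmid M$, is the hypothesis of Lemma 4.1. Thus $b=0$ on all of $\Gamma$.

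Both multisets are stable under $\gamma\mapsto L/\gamma$. Hence $\nu(\gamma)=-\nu(\gamma^{-1})=-\nu(L\gamma)$. If $L=1$, this gives $\nu=0$. If $L$ has infinite order, it also gives $\nu=0$, because $\nu$ has finite support. ∎

## 5. Separation of tangent vectors

For $k\ge0$ consider the rational function
$$\lambda_k(x)=\Bigl(x\frac d{dx}\Bigr)^k\frac{1+x}{2(1-x)}=\lambda_k(0)+\sum_{j\ge1}j^kx^j.$$
Its only pole is at $x=1$, and has order $k+1$. It satisfies
$$\lambda_k(1/x)=(-1)^{k+1}\lambda_k(x),\qquad\sum_{\zeta\in\mu_n}\lambda_k(\zeta x)=n^{k+1}\lambda_k(x^n).\tag{5.1}$$
For a fixed prime $m$, put
$$\kappa_k(x)=\sum_{\omega\in\mu_m\smallsetminus\{1\}}\lambda_k(\omega x)=m^{k+1}\lambda_k(x^m)-\lambda_k(x).$$
The denominator of $\kappa_k$ is a power of $\Phi_m$, and
$$\kappa_k(1/x)=(-1)^{k+1}\kappa_k(x),\qquad\kappa_k(x)=\kappa_k(0)-x+O(x^2).\tag{5.2}$$
Moreover,
$$\kappa_k(1)\ne0\quad\text{for odd }k.\tag{5.3}$$
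Indeed, the partial fraction expansion of the cotangent gives $\lambda_k(e^{i\vartheta})=i^{k+1}k!\sum_{j\in\mathbb Z}(\vartheta+2\pi j)^{-k-1}$ for $k\ge1$. So for odd $k$ the numbers $\lambda_k(\omega)$ are real, non-zero and of the same sign.

**Proposition 5.1.** *Let $u$ be a point satisfying one of the following conditions:*

*(a) $L$ is not a root of unity;*

*(b) $L=1$, and no $\alpha_j$ is a root of unity different from $1$.*

*Then, for every $e$, no non-zero tangent vector at $u$ annihilates $C_e$.*

*Proof.* Take a tangent vector that annihilates $C_e$. It annihilates $L$, so it is determined by the derivative $\dot P$ of $P$. Put $r=\dot P/P$; we must show that $r=0$. The constant and leading coefficients of $P$ do not move. Together with (3.1), this gives
$$r(0)=r(\infty)=0,\qquad r(1/z)=r(z/L).\tag{5.4}$$

Let $\Gamma$ be the group generated by the $\alpha_j$. We use the notation of 3.5 and fix a prime $m\nmid M$. No element of $\mu_{mn}\smallsetminus\mu_n$ lies in $\Gamma$, so $F_{m,n}(u)\ne0$. The logarithmic derivative of $F_{m,n}^e$ vanishes, and hence
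$$\sum_{\zeta\in\mu_{mn}\smallsetminus\mu_n}r(\zeta)=0\qquad\text{for all }n\ge1.$$
The same holds for $r^+(z)=r(z)+r(1/z)$.

The poles of $r^+$ lie in $\Gamma$, and $r^+(0)+r^+(\infty)=0$. Its partial fraction expansion therefore has the form
$$r^+(z)=\sum_{\gamma\in\Gamma,\ k\ge0}a_{\gamma,k}\,\lambda_k(\gamma z),\qquad a_{\gamma^{-1},k}=(-1)^{k+1}a_{\gamma,k},$$
with finitely many non-zero coefficients. Summing over $\mu_{mn}\smallsetminus\mu_n$ and using (5.1), we get
$$\sum_{\gamma,k}a_{\gamma,k}\,n^{k+1}\kappa_k(\gamma^n)=0\qquad\text{for all }n\ge1.$$
Clear the denominators $\Phi_m(\gamma^n)$ and use the linear independence of the sequences $(n^k\gamma^n)_n$. Since the $\Phi_m([\gamma])$ are units, we obtain, for each $k$,
$$\sum_\gamma a_{\gamma,k}\,\kappa_k([\gamma])=0\quad\text{in }\widehat{\mathbb C[\Gamma]}.\tag{5.5}$$

By (5.2), the terms of (5.5) indexed by $\gamma$ and $\gamma^{-1}$ are equal. The terms with $\gamma\in\mu_M$ have degree zero. Suppose that $a_{\gamma,k}\ne0$ for some $\gamma$ of positive degree, and let $v_0$ be the least such degree. By (5.2), the part of degree $v_0$ of (5.5) is $-2\sum_{v(\gamma)=v_0}a_{\gamma,k}[\gamma]\ne0$, a contradiction. We conclude that *all poles of $r^+$ are roots of unity*.

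*Case (a).* By (5.4), $r^+(z)=r(z)+r(z/L)$. Suppose that $r$ has a pole $z_0$. Let $i\le i'$ be the least and the greatest integers $j$ such that $L^jz_0$ is a pole of $r$. Then $L^iz_0$ and $L^{i'+1}z_0$ are both poles of $r^+$. Their ratio is a positive power of $L$, so they cannot both be roots of unity. Hence $r$ has no pole, and $r=0$ by (5.4).

*Case (b).* Here $r^+=2r$, and its only possible pole is $z=1$. The relation (5.5) reduces to $a_{1,k}\kappa_k(1)=0$. So $a_{1,k}=0$ for odd $k$, by (5.3). For even $k$ it vanishes by the symmetry of the coefficients. Hence $r=0$. ∎

We need to allow roots of unity of large order, with a bound that does not depend on $e$.

**Theorem 5.2.** *There is an integer $M_0$, depending only on $g$, with the following property. A complex point $u$ of $\operatorname{Spec}S$ is $e$-regular for every $e\geq1$ in each of these cases:*

*(a) $L$ is not a root of unity;*

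*(b) $L=1$, and no $\alpha_j$ is a root of unity of order between $2$ and $M_0$.*

*Proof.* Case (a) follows from Propositions 4.2 and 5.1. In case (b), Proposition 4.2 leaves only the tangent vectors to consider.

Let $Z$ be the set of points with $L=1$ at which some non-zero tangent vector annihilates $C_2$. It is the intersection of $\{L=1\}$ with the support of $\Omega_{S/C_2}$, so it is Zariski closed. By Proposition 5.1(b), it lies in the union of the countably many hypersurfaces $\{P(\zeta)=0\}$, where $\zeta\ne1$ is a root of unity. An irreducible complex variety is not a countable union of proper closed subsets. So $Z$ lies in finitely many of these hypersurfaces. Let $M_0$ bound the orders of the corresponding $\zeta$.

If $u$ satisfies (b), then $u\notin Z$. So the cotangent space at $u$ is spanned by $dL$ and the forms $d(F_{m,n}^2)=2F_{m,n}\,dF_{m,n}$. It is therefore spanned by $dL$ and those $dF_{m,n}$ for which $F_{m,n}(u)\ne0$. For these, $d(F_{m,n}^e)$ is a non-zero scalar multiple of $dF_{m,n}$, whatever $e$ is. ∎

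## 6. The surjectivity theorem

Let $R\subset\Lambda$ be the span over $\mathbb Q[\chi(\mathbb L)^{\pm1}]$ of the classes $\chi(B/G)$ of Theorem 1.1. It is a subring, because a product of such quotients is again one. A supersingular elliptic curve has class $1-2[s]+[s]^2$, so $[s]^{\pm1}\in R$. To prove that $R=\Lambda$, it is therefore enough to show that
$$\sigma=\sum_{i=1}^g\bigl([\varepsilon_i]+[\varepsilon_i^{-1}]\bigr)\in R$$
for every non-trivial orbit $\{\varepsilon_1^{\pm1},\dots,\varepsilon_g^{\pm1}\}$ in $W_0$.

Fix such an orbit. For integers $a,b\ge1$, define a homomorphism
$$\rho_{a,b}:\mathbb Q[L^{\pm1},x_1^{\pm1},\dots,x_g^{\pm1}]\to\mathbb Q[W],\qquad L\mapsto[s]^{2a},\quad x_i\mapsto[s^a\varepsilon_i^{1/b}].$$
It sends the $\alpha_j$ to the elements $[s^a\varepsilon_i^{\pm1/b}]$. In particular,
$$\rho_{a,b}\Bigl(\sum_j\alpha_j^b\Bigr)=[s]^{ab}\,\sigma.\tag{6.1}$$

**Lemma 6.1.** *If $N=ab$ is large enough for Corollary 2.2 to apply, then $\rho_{a,b}(C_{e(N)})\subset R$.*

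*Proof.* We have $s^a\varepsilon_i^{\pm1/b}=(s\varepsilon_i^{\pm1/N})^a$. So $\rho_{a,b}(F_{m,n}^{e(N)})$ is the product of the $\Phi_m([\beta]^{an})$ over the Frobenius eigenvalues $\beta$ of $B_N$, counted with multiplicity. It lies in $R$ by Lemma 3.2. ∎

**Lemma 6.2.** *The ring $\mathbb Q[W]$ is integral over $R$.*

*Proof.* Apply Lemmas 3.3 and 6.1 with $a=1$ and $b=N$ large. They show that $[s\varepsilon_i^{\pm1/N}]$ is integral over $R$. Hence so is $[\varepsilon_i^{\pm1}]=[s]^{-N}[s\varepsilon_i^{\pm1/N}]^N$. This holds for every orbit. ∎

*Proof of Theorem 1.1.* Consider the ideal
$$\mathfrak a=\{r\in R:\ r\sigma\in R\},$$
and suppose that $\mathfrak a\ne R$. By Lemma 6.2, some prime ideal of $\mathbb Q[W]$ contains $\mathfrak a$. Its residue field is countable and of characteristic zero, so it embeds in $\mathbb C$. We obtain a character $t:W\to\mathbb C^\times$ whose linear extension to $\mathbb Q[W]$ vanishes on $\mathfrak a$.

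We now choose $a$ and $b$, with $ab$ large, so that the point $u=t\circ\rho_{a,b}$ of $\operatorname{Spec}S$ satisfies a hypothesis of Theorem 5.2.

If $t(s)$ is not a root of unity, take $a=1$ and any large $b$. Then $L(u)=t(s)^2$, and we are in case (a).

If $t(s)$ is a root of unity, let $a$ be its order. Then $L(u)=1$, and the multiset attached to $u$ consists of the numbers $t(\varepsilon_i^{1/b})^{\pm1}$. For each $i$ there are two possibilities. Either $t(\varepsilon_i^{1/b})=1$ for every $b$, and we put $b_i=1$. Or there is an integer $b_i$ with $t(\varepsilon_i^{1/b_i})\ne1$. Take for $b$ a large multiple of $M_0!\prod_ib_i$. For an index $i$ of the second kind,
$$t(\varepsilon_i^{1/b})^{b/b_i}=t(\varepsilon_i^{1/b_i})\ne1,$$
and $M_0!$ divides $b/b_i$. So $t(\varepsilon_i^{1/b})$ is not a root of unity of order at most $M_0$, and we are in case (b).

In both cases put $e=e(ab)$. The point $u$ is $e$-regular, because $M_0$ does not depend on $e$. Lemma 3.4 gives $r\in C_e$ with $r(u)\ne0$ and $rS\subset C_e$. By Lemma 6.1 and (6.1), both $\rho_{a,b}(r)$ and $\rho_{a,b}(r)[s]^{ab}\sigma$ lie in $R$. Since $[s]$ is a unit of $R$, we get $\rho_{a,b}(r)\in\mathfrak a$. But $t(\rho_{a,b}(r))=r(u)\ne0$, a contradiction.

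Hence $1\in\mathfrak a$, that is, $\sigma\in R$. ∎

*Proof of Corollary 1.2.* Apply Theorem 1.1 to $\sum_i[\pi_i]$ and clear denominators. This gives varieties $X,Y$ over $\mathbb F$ such that $\chi(X)-\chi(Y)=N\chi(\mathbb L)^j\sum_i[\pi_i]$. The varieties are defined over some $\mathbb F_{q^a}$. Since $W$ is a direct limit, the identity holds in $\Lambda_{q^a}$ after enlarging $a$. ∎

## 7. Other base fields

We also write $\Sigma$ for the multiplicative set generated by the $L^n-1$.

**Proposition 7.1.** *We have $\Sigma^{-1}C_1=\Sigma^{-1}S$.*

*Proof.* By Lemma 3.3, every prime ideal of $\Sigma^{-1}C_1$ lies under a prime ideal of $\Sigma^{-1}S$. The latter is the kernel of a complex point at which $L$ is not a root of unity. By Theorem 5.2(a) and Lemma 3.4, the module $S/C_1$ vanishes locally at the given prime. ∎

*Proof of Theorem 1.3(i).* Up to Tate twists, $\Lambda_q$ is spanned by the orbit sums of algebraic integers $\pi\in W(q)$ of weight $w\ge1$. Let $\beta$ be a $w$-th root of such a $\pi$. Let $B$ be the abelian variety given by Theorem 2.1, and let $g$ be its dimension.

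The Frobenius eigenvalues of $B$ come in pairs with product $q$, so they define a homomorphism $\rho_B:S\to\Lambda_q$. By Lemma 3.2, $\rho_B(C_1)$ lies in the image of $\mathcal M_{\mathbb F_q}\otimes\mathbb Q$. The element $\rho_B(\sum_j\alpha_j^w)$ is a positive multiple of the orbit sum of $\pi$. Proposition 7.1 finishes the proof. ∎

*Proof of Theorem 1.3(ii).* We use two published results.

First, let $g=\dim A$. There is a functorial decomposition $\mathfrak h(A)=\bigoplus_i\mathfrak h^i(A)$ with $\mathfrak h^i(A)=\operatorname{Sym}^i\mathfrak h^1(A)$. These motives vanish for $i>2g$, and $\mathfrak h^{2g-i}(A)\cong\mathfrak h^i(A)(i-g)$. The functor $\mathfrak h^1$ is additive. See [DM], [Ku1], [Ku2].

Second, if a finite group $G$ acts on a smooth projective variety $X$ in characteristic zero, then $\chi(X/G)=[\mathfrak h(X)^G]$ by [BN].

By the first result, there is a homomorphism $\rho_A:S\to K_0(\mathrm{CHM}(k))\otimes\mathbb Q$ that sends $L$ to $\chi(\mathbb L)$ and $c_i$ to $(-1)^i[\mathfrak h^i(A)]$ for all $i$. Let $U$ and $G_d$ be as in Lemma 3.2. Write $\mathbb S_\lambda$ for Schur functors and $s_\lambda$ for Schur polynomials. Then
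$$\chi(A_U/G_d)=\bigl[\operatorname{Sym}^*(\mathfrak h^1(A)\otimes U^\vee)^{G_d}\bigr]=\sum_\lambda\dim\bigl(\mathbb S_\lambda U_{\mathbb Q}^\vee\bigr)^{G_d}\,[\mathbb S_\lambda\mathfrak h^1(A)].$$
The Jacobi–Trudi formula gives $[\mathbb S_\lambda\mathfrak h^1(A)]=(-1)^{|\lambda|}\rho_A(s_{\lambda'}(\alpha))$, where $\lambda'$ is the conjugate partition. By the dual Cauchy identity,
$$d\cdot\chi(A_U/G_d)=\rho_A\Bigl(\sum_{\gamma\in G_d}\prod_j\det(1-\alpha_j\gamma\mid U)\Bigr).$$
This is the analogue of (3.2). As in Lemma 3.2, it follows that $\rho_A(C_1)$ lies in the image of $\mathcal M_k\otimes\mathbb Q$. Now apply Proposition 7.1 to $c_i$. ∎

## 8. Coda: a trivial zero

The restriction on roots of unity in Theorem 5.2(b) cannot be removed. Let $\psi$ be the Dirichlet character modulo $21$ induced by the non-trivial character modulo $3$, and put
$$r(z)=\sum_{j\ge1}\psi(j)z^j=\frac z{1+z+z^2}-\frac{z^7}{1+z^7+z^{14}}.$$
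Then $r(1)=0$. This is the trivial zero $L(0,\psi)=0$, caused by the missing Euler factor at $7$.

Take $g=7$, $L=1$ and $P=1+z^7+z^{14}$. Since $r(z)=r(1/z)$, the polynomial $\dot P=rP$ defines a tangent vector at this point. It annihilates every $F_{m,n}$, as we check in two cases.

* If $F_{m,n}$ vanishes at the point, then two of its factors, $P(\zeta)$ and $P(\zeta^{-1})$, vanish. So its derivative is zero.
* Otherwise its logarithmic derivative is the sum of $r$ over $\mu_{mn}\smallsetminus\mu_n$. The identity $\sum_{\zeta\in\mu_n}r(\zeta z)=n\psi(n)r(z^n)$ shows, on letting $z$ tend to $1$, that this sum is zero.

On the other hand $\dot c_1=-1$. Hence $c_1\notin C_1$: for $g=7$, no universal polynomial in $L^{\pm1}$ and the $F_{m,n}$ isolates the first cohomology group. This is why §7 inverts $\Sigma$, and why §6 uses the abelian varieties $B_N$ for varying $N$.
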